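# Optimal learning rates in multi-unit uniform price auctions with changing valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

An electricity producer has different costs every day and knows them before bidding. Potfer et al. (2024) asked whether the learning rates known for repeated $K$-unit uniform price auctions survive in this contextual setting, where the benchmark is the best map from $K$-dimensional valuations to bids. We show that they do, and we determine the optimal rates.

Suppose that valuations are i.i.d. from an arbitrary unknown distribution, opposing bids are adversarial, and only the allocation and the price are observed. A polynomial-time algorithm then has regret $\tilde O(KT^{3/5})$, and this is tight. If winning bids are revealed, the rate is $\tilde\Theta(K\sqrt T)$. The rate $\tilde\Theta(KT^{3/5})$ also holds for arbitrary valuations against i.i.d. bids. When both are arbitrary, the optimal regret against a finite policy class $\Pi$ is $\tilde\Theta(KT^{3/5}\ln^{2/5}|\Pi|)$. One variant of the auction costs our algorithm an additional $\tilde O(K^{1/3}T^{2/3})$, which is optimal in $T$.

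## 1 Introduction

Day-ahead and reserve electricity markets are uniform price auctions, repeated daily among the same participants. Existing regret bounds for a profit-maximizing bidder in these auctions assume that its valuation never changes. Production costs, however, move with fuel prices and plant availability. A producer therefore needs a rule that turns each cost curve into a bid curve. Such a rule is a map between $K$-dimensional spaces, and one might expect a curse of dimensionality. Whether it can be learned as fast as a single bid is the first open question of Potfer et al. (2024). This paper answers it.

**Auction rules.** Let $B$ be the set of non-increasing vectors in $[0,1]^K$. The bidder has marginal values $v\in B$ and submits $b\in B$. The $K$ highest opposing bids form $\beta\in B$. We write $\theta_k=\beta_{K-k+1}$ for the bid needed to win a $k$-th unit, and set $\theta_0=b_{K+1}=0$ and $b_0=\theta_{K+1}=1$. Ties favor the bidder, whose allocation is $x=|\{k\in[K]:b_k\ge\theta_k\}|$. The price $p^\star$ is either

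- $\max(b_{x+1},\theta_x)$, the first rejected bid (FRB, denoted $\sigma=0$), or
- $\min(b_x,\theta_{x+1})$, the last accepted bid (LAB, denoted $\sigma=1$).

The utility is $u(v,b,\beta)=\sum_{k\le x}(v_k-p^\star)$.

**Repeated setting.** In each round $t\in[T]$, the bidder observes $v^t$ and then bids $b^t$. The regret is

$$R_T=\sup_{\pi}\ \mathbb E\sum_{t=1}^T\big[u(v^t,\pi(v^t),\beta^t)-u(v^t,b^t,\beta^t)\big].$$

We consider three environments.

- **(E1)** Each $v^t$ is drawn from an unknown distribution $\mathcal D$, independently of the past and of $\beta^t$. The opposing bids may depend arbitrarily on the past. The supremum is over all measurable $\pi:B\to B$.
- **(E2)** The valuations form an arbitrary fixed sequence, and the $\beta^t$ are i.i.d. with unknown law. The supremum is again over all $\pi$.
- **(E3)** Both sequences are arbitrary. The supremum is over a finite class $\Pi$, whose policies may also use side information.

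Remark 2 shows that (E3) needs some restriction on the policies. Throughout, $\tilde O$ hides powers of $\log(KT)$.

**Feedback.** Under *full information*, $\beta^t$ is revealed. Under *all-winner* feedback, the bidder sees its allocation, the price and the winning bids. Under *bandit* feedback it sees its allocation and the price.

Brânzei et al. (2023) make the price public, whereas Potfer et al. (2024) hide it when $x=0$. The difference matters here only under LAB. We call LAB with this hidden price the *censored* case, and set $\chi=1$ in that case and $\chi=0$ otherwise.

**Related work.** For a fixed valuation, Brânzei et al. (2023) represent bids as paths in a graph. With full information they prove an upper bound of $\tilde O(K^{3/2}\sqrt T)$ and, for $K\ge2$, a lower bound of $\Omega(K\sqrt T)$. Potfer et al. (2024) refine the representation. They obtain $\tilde O(K^{4/3}T^{2/3})$ with bandit feedback, $\tilde O(K^{5/2}\sqrt T)$ with all-winner feedback, and an $\Omega(T^{2/3})$ lower bound in the censored case. Potfer and Perchet (2025) study i.i.d. opposing bids, for which they obtain $\tilde O(K\sqrt T)$ with full information.

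Changing valuations are an instance of cross-learning (Balseiro et al., 2019). The importance weights used there depend on $\mathcal D$. Schneider and Zimmert (2023) remove this dependence for finitely many arms, by freezing the observation probabilities over epochs and estimating them. For pay-as-bid auctions with $N$ price levels and unknown $\mathcal D$, Golrezaei and Sahoo (2026) obtain $\tilde O(K^2NT^{2/3})$. Han, Zhou and Weissman (2020) treat arbitrary values in first-price auctions against i.i.d. bids, with variance-adaptive estimates on intervals. We use that idea for (E2).

Our other tools also have precedents. Reusing the last observed loss goes back to Neu and Valko (2014), whose actions are available with time-invariant probabilities. Our resets act like the implicit exploration of Kocák et al. (2014). Our sampler uses a dilated entropy (Hoda et al., 2010), in the spirit of algorithmic chaining (Cesa-Bianchi et al., 2017). The lower bound perturbs a flat utility, as in Kleinberg and Leighton (2003).

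**Contribution.** Table 1 lists the results. They rest on three ingredients.

1. A decomposition of the utility achieves price resolution $1/n^2$ at the statistical cost of $n$ arms, for all valuations at once.
2. A sampler over bids changes the probability of every term of this decomposition slowly.
3. For any such sampler, the last observed value of a term can replace its importance-weighted estimate. The algorithm therefore never estimates $\mathcal D$.

| Setting | Feedback | Literature (fixed $v$, adversarial bids) | This work | Lower bound |
|---|---|---|---|---|
| E1 | Full information | $K^{3/2}\sqrt T$ | $K\sqrt T$ | $K\sqrt T$ |
| E1 | All-winner | $K^{5/2}\sqrt T$ | $K\sqrt T$ | $K\sqrt T$ |
| E1, E2 | Bandit, $\chi=0$ | $K^{4/3}T^{2/3}$ | $KT^{3/5}$ | $KT^{3/5}$ |
| E1, E2 | Bandit, $\chi=1$ | $K^{4/3}T^{2/3}$ | $KT^{3/5}+K^{1/3}T^{2/3}$ | $KT^{3/5}+T^{2/3}$ |
| E3 | Bandit, $\chi=0$ | | $KT^{3/5}d^{2/5}$ | $KT^{3/5}d^{2/5}$ |

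Table 1: Regret up to logarithmic factors, for $K\ge4$ and $d=\ln|\Pi|$. The lower bounds $K\sqrt T$ and $T^{2/3}$ are those cited above.

Potfer and Perchet (2025) also state an $\Omega(T^{2/3})$ lower bound for FRB with bandit feedback. Their model is a special case of both (E1) and (E2), so Theorems 1 and 3 contradict that statement. The censored lower bound of Potfer et al. (2024) is unaffected.

## 2 Action space

**Motivation for a two-scale representation.** Treating $N$ price levels as separate arms costs $\sqrt{NT}+T/N$ per unit, which gives $T^{2/3}$. We instead use ordinary play only to learn at resolution $1/n$. Finer information comes from moving the bid by about $1/n$ in a fraction $1/n$ of the rounds. These rare observations suffice because they measure increments of monotone functions, and the total of those increments is bounded.

Unless stated otherwise, the parameters are

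$$n=\lceil 4T^{1/5}\rceil,\quad N=n^2,\quad n_1=\lceil (T/K)^{1/3}\rceil,\quad W=n+\chi\frac{n_1}{K},\quad L=\lceil\log_2(K+N)\rceil+1. \tag{1}$$

### 2.1 Bids as lattice paths

Let $q(p)=|\{k\in[K]:b_k>p\}|$ be the bidder's demand at price $p$.

**Lemma 1.** For every $p\in[0,1)$, we have $p<p^\star$ if and only if $p<\theta_{q(p)+\sigma}$.

*Proof.* Under both rules, $p^\star\in[b_{x+1},b_x]\cap[\theta_x,\theta_{x+1}]$. If $q(p)>x$, then $p<b_{x+1}<\theta_{x+1}$ and both inequalities hold. If $q(p)<x$, then $p\ge b_x\ge\theta_x$ and both fail. If $q(p)=x$, then $b_{x+1}\le p<b_x$, and the claim follows from the definition of $p^\star$. ∎

Bandit feedback therefore reveals

- **(O1)** $\mathbf 1\{b_k<\theta_k\}$ for every $k$, and
- **(O2)** $\mathbf 1\{p<\theta_{q(p)+\sigma}\}$ for every $p<1$, except when $\chi=1$ and $q(p)=0$.

Indeed, if $x=0$ and $q(p)\ge1$, the indicator in (O2) equals one, so the price is not needed.

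We round valuations up to multiples of $1/N$. A bid is *admissible* for $v$ if it lies on this grid and $b\le v$. When $\chi=1$, we also require $N(1-b_1)$ to be a multiple of $\lceil N/n_1\rceil$, and round $v_1$ up accordingly. Appendix A.1 shows that these restrictions add $O(KT/N+\chi T/n_1)$ to the regret.

In each round the bidder draws $\xi$ uniformly in $(0,1)$ and sets $p_j=1-(j-\xi)/N$ for $j\in[N]$. A grid bid is a monotone lattice path from $(0,0)$ to $(N_1,N_2):=(K,N)$. Its $k$-th step in direction 1 is taken at level $y^1_k=N(1-b_k)$. Its $j$-th step in direction 2 is taken at level $y^2_j=q(p_j)$, which does not depend on $\xi$. Define

$$F^1_k(y)=\Big(v_k-1+\frac yN\Big)^+\mathbf 1\Big\{1-\frac yN<\theta_k\Big\},\qquad F^2_j(y)=\frac yK\,\mathbf 1\{p_j<\theta_{y+\sigma}\},$$

$$\ell(v,b)=\sum_{o\in\{1,2\}}\frac1{N_o}\sum_{i=1}^{N_o}F^o_i(y^o_i).$$

Each $F_i^o$ is non-decreasing, takes values in $[0,1]$ and vanishes at $0$. By (O1) and (O2), playing $b$ reveals every $F_i^o(y_i^o)$ as a function of $v$.

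**Lemma 2.** If $b$ is admissible for $v$, then $K\,\mathbb E_\xi\,\ell(v,b)=\sum_kv_k-u(v,b,\beta)$.

*Proof.* Direction 1 contributes $\sum_{k>x}(v_k-b_k)$. By Lemma 1, direction 2 contributes $\int_0^{p^\star}q(p)\,dp=xp^\star+\sum_{k>x}b_k$. ∎

We describe a path by repeated bisection. A *box* is the rectangle spanned by the endpoints of a sub-path, and the root is $[0,K]\times[0,N]$. A box $R$ with $r\ge2$ steps is *split* at the point $z$ that the path reaches after $\lfloor r/2\rfloor$ of them. This gives two children $R'$ and $R''$. The leaves are single steps, and there are at most $L$ depths.

The *size* of a box is $P(R)=\text{width}/K+\text{height}/N$. The root has size 2, and $P(R)=P(R')+P(R'')$.

### 2.2 Utility decomposition

Fix a direction $o$, omit it from the notation, and put $s=\lceil N_{3-o}/n\rceil$. For a box $R$, let $I(R)$ be the set of indices of its steps in direction $o$. Let $[y^-(R),y^+(R)]$ be its range in the other coordinate.

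Call $R$ *thin* if $y^+(R)-y^-(R)<s$. The root is not thin. The *base* of a thin box is

$$a(R)=\begin{cases}y^-(\text{parent of }R)&\text{if the parent is thin},\\ s\lfloor y^-(R)/s\rfloor&\text{otherwise}.\end{cases}$$

Its *window* is $[a(R),y^+(R)]$, which has length at most $2(s-1)$.

Any interval of indices or levels is the disjoint union of at most $2L$ maximal dyadic intervals $(j2^r,(j+1)2^r]$, which we call its pieces. For each piece $J$ of $I(R)$, a thin box $R$ generates the following *components* $e$, all of weight $m_e=|J|/N_o$.

- For each piece $C=(c_1,c_2]$ of $(a(R),y^-(R)]$, it generates the **increment** $e=(o,J,C)$, with
$$f_e(v)=\lambda_e(v)=\frac1{N_o}\sum_{i\in J}\big[F_i(c_2)-F_i(c_1)\big].$$
- If its parent is not thin, it generates the **anchor** $e=(o,J,\tau)$, where $\tau=a(R)$. With $\tau^+=\min(\tau+2s,N_{3-o})$, we set
$$f_e(v)=\frac1{N_o}\sum_{i\in J}F_i(\tau),\qquad \lambda_e(v)=\frac1{N_o}\sum_{i\in J}\big[F_i(\tau^+)-F_i(\tau)\big].$$

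When $\chi=1$, we replace $F^1_1$ by zero in these components. The first step in direction 1 then generates a *special anchor*, indexed by its level $y$. It has $m_e=1/K$, $f_e=F_1^1(y)/K$, $\lambda_e=0$ and window $\{y\}$.

Put $m_e^+=\max(m_e,1/n)$ for ordinary anchors and $m_e^+=m_e$ for all other components. Let $\Lambda_e$ be $\lambda_e$ with $F$ replaced by

$$\bar F^1_k(y)=y/N+\mathbf 1\{1-y/N<\theta_k\},\qquad \bar F^2_j=F^2_j.$$

The increments of $\bar F$ dominate those of $F$, so $\lambda_e(v)\le\Lambda_e$ for every $v$. We write $e\in b$ if the path $b$ generates $e$.

**Lemma 3.**

1. No path generates a component twice, and $\ell(v,b)=\sum_{e\in b}f_e(v)$.
2. The components generated by the children of $R$ depend only on the split $(R,z)$. There are at most $25L^2$ of them, and each has $m_e^+\le P(R)$. Consequently $\sum_{e\in b}m_e^+\le50L^3$.
3. Summing over all possible components, $\sum_{e\text{ anchor}}m_e=\tilde O(W)$ and $\sum_e\Lambda_e=\tilde O(1)$.

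*Proof.* (1) The thin boxes containing step $i$ form a chain that ends at a leaf. Only the largest generates anchors, say at level $\tau$. The intervals $(a(R),y^-(R)]$ along the chain partition $(\tau,y_i]$. The terms are therefore distinct and telescope to $F_i(y_i)$.

(2) Each child generates at most $4L^2+2L$ components per direction, and there is at most one special anchor. Clearly $m_e\le P(R)$. A box that is not thin has $P(R)\ge1/n$. At each depth the sizes sum to at most 2.

(3) Each integer lies in at most $L$ dyadic intervals. There are at most $n+1$ levels $\tau$ per direction and at most $n_1+1$ special anchors. Each level lies in at most two intervals $(\tau,\tau^+]$. Finally, each $\bar F_i$ increases by at most 2 in total. ∎

### 2.3 Observing the components

For an ordinary anchor $e\in b$, let $A_e(v)=N_o^{-1}\sum_{i\in J}F_i(y_i)$. For a special anchor let $A_e=f_e$. Playing $b$ reveals the function $A_e$, and

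$$0\le A_e-f_e\le\lambda_e,\qquad A_e\le m_e. \tag{2}$$

The remaining terms are measured by a small change of bid. Set $Q=48L^3$.

**Lemma 4.** For every admissible $b$ there is a randomized bid, called a *probe* of $b$, whose utility is at least that of $b$ minus $2K/n$. It selects each $e\in b$ with probability exactly $1/(2Q)$, independently of $(\beta,\xi)$.

For a selected $e$, bandit feedback almost surely reveals a function $X_e:v\mapsto X_e(v)\in[0,m_e]$. Given $b,\beta,\xi$ and the selection of $e$, its mean is $f_e(v)$ for an increment and $A_e(v)-f_e(v)$ for an anchor.

The proof is in Appendix C.1.

We also use *sweeps*. A sweep draws $o$ uniformly, then $i\in[N_o]$ uniformly, and reveals the whole function $F_i^o$ used in the ordinary components. For $o=1$ it bids 1 on the first $i-\sigma$ units and 0 on the others, and uses (O2). For $o=2$ it bids $p_i$ on all units and uses (O1). A sweep costs at most $2K$.

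## 3 Learning algorithms and guarantees

### 3.1 Algorithm for changing valuations

Set

$$\kappa=\frac1{8n+\sqrt{TW}},\qquad \Gamma=50L^2,\qquad \eta=\frac{\kappa}{24\,\Gamma L^2}.$$

> **Algorithm 1: Bidding from last observations**
>
> Keep an $X$-register for every component and an $A$-register for every anchor. Each register stores a function of $v$, initially zero. In round $t$:
>
> 1. From the current contents, set $\hat f^t_e=X$ for each increment and $\hat f^t_e=A-X$ for each anchor.
> 2. Observe $v^t$ and draw a path $\tilde b^t$ with Algorithm 2.
> 3. Do one of the following.
>    - With probability $1/n$, probe $\tilde b^t$. Write $X_e$ in the $X$-register of each selected $e$.
>    - With probability $2n\kappa$, sweep and reset registers as described below.
>    - Otherwise, play $\tilde b^t$. Write $A_e$ in the $A$-register of each anchor $e\in\tilde b^t$.

**Estimators.** In a sweep round, each register is reset with probability $1/(2n)$. Its overall reset probability is therefore $\kappa$. A reset writes zero, except in the $X$-register of an ordinary anchor $e=(o,J,\tau)$, which is handled as follows.

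- If the sweep has direction $o$ and index $i\in J$, reset with probability $1/(nm_e^+)$ and write $2m_e^+[F_i(\tau^+)-F_i(\tau)]$.
- Otherwise, reset to zero with the probability that brings the total to $1/(2n)$.

The first case occurs in a sweep with probability $m_e/2\le1/2$, so this rule is well defined. Given a reset, the value written has mean $2\lambda_e$. These resets ensure that the subtracted term is not underestimated on rarely played anchors.

Let $c_t(R,z)$ be the sum of $\hat f_e^t(v)$ over the components of the split $(R,z)$. Since $|\hat f^t_e|\le2m_e^+$, Lemma 3 gives

$$|c_t(R,z)|\le\Gamma P(R). \tag{3}$$

The cost $c_t(b)$ of a path is the sum of the costs of its splits.

> **Algorithm 2: Sampling a path for valuation $v$ in round $t$**
>
> 1. Set $\Phi_t=0$ on steps allowed by admissibility and $\Phi_t=+\infty$ on the other steps.
> 2. For boxes with more and more steps, compute
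> $$\Psi_t(R,z)=\sum_{r<t}c_r(R,z)+\Phi_t(R')+\Phi_t(R''),\qquad \Phi_t(R)=-\frac{P(R)}\eta\ln\sum_z e^{-\eta\Psi_t(R,z)/P(R)}.$$
> 3. Starting from the root, split each box $R$ at $z$ with probability $\mu_t(z|R)\propto e^{-\eta\Psi_t(R,z)/P(R)}$.

There are at most $(K+1)^3(N+1)^3$ splits, and past register contents can be evaluated at $v^t$. Each round therefore takes time polynomial in $K$ and $T$.

Let $w_t(e|v)$ be the probability that the sampled path generates $e$. Call a non-negative sequence *slow* if consecutive terms are within a factor $e^{\kappa/12}$ of each other.

**Lemma 5.** Suppose that (3) holds. For every $v$ and $e$, the sequence $w_t(e|v)$ is slow. Moreover, for every admissible $b$,

$$\sum_{t=1}^T\big(\mathbb E_{\tilde b\sim\mu_t}\,c_t(\tilde b)-c_t(b)\big)\le\frac{2L^2}\eta+\eta\Gamma^2L^3T=\tilde O(1/\kappa+\kappa T).$$

The proof is in Appendix C.2. The next lemma is the reason that $\mathcal D$ is not needed.

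**Lemma 6.** Consider an adapted register with $M_0=0$. On an event $E_t\in\mathcal F_t$ it is overwritten by $M_t=Y_t\in[0,\bar M]$, and otherwise $M_t=M_{t-1}$. Put

$$h_t=\mathbb P(E_t|\mathcal F_{t-1}),\qquad \bar y_t=\mathbb E[Y_t\mathbf 1_{E_t}|\mathcal F_{t-1}]/h_t,\qquad\delta_t=\kappa/h_t .$$

Suppose that $h_t\ge\kappa$ is slow, and that $w_t\in[0,1]$ is predictable and slow. Then

$$\mathbb E\sum_{t\le T}w_t\bar y_t\Big(1-\frac{\delta_t}2\Big)-\frac{\bar M\,\mathbb E w_T}\kappa\ \le\ \mathbb E\sum_{t\le T}w_tM_{t-1}\ \le\ \mathbb E\sum_{t\le T}w_t\bar y_t\Big(1+\frac{\delta_t}2\Big).$$

*Proof.* We have $\mathbb E[M_t-M_{t-1}|\mathcal F_{t-1}]=h_t(\bar y_t-M_{t-1})$. With $r_t=w_t/h_t$, summation by parts gives

$$\mathbb E\sum_tw_t(\bar y_t-M_{t-1})=\mathbb E[r_TM_T]+\mathbb E\sum_{t\ge2}(r_{t-1}-r_t)M_{t-1}. \tag{4}$$

Slowness implies $|r_{t-1}-r_t|\le\kappa r_t/4$. It also implies

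$$\Big|\frac{r_{t-1}}{h_{t-1}}-\frac{r_t}{h_t}\Big|\le\frac\kappa3\,\frac{r_t}{h_t}\le\frac{r_t}3.$$

Identity (4) holds for any bounded predictable weights. Applying it with $r_t$ in place of $w_t$ yields $\mathbb E\sum r_tM_{t-1}\le\frac32\mathbb E\sum r_t\bar y_t$. The last term of (4) is thus at most $\frac38\mathbb E\sum w_t\bar y_t\delta_t$ in absolute value. Finally, $0\le r_TM_T\le\bar Mw_T/\kappa$. ∎

### 3.2 Regret analysis

Write $\mathcal R(K,T)=KT^{3/5}+\chi K^{1/3}T^{2/3}$. Complete proofs of the following theorems are in Appendix B.

**Theorem 1.** In (E1) with bandit feedback, for either pricing rule and every $\mathcal D$, Algorithm 1 has regret $\tilde O(\mathcal R(K,T))$.

*Proof sketch.* The probability of overwriting a register is $\kappa$ plus a constant times the average of $w_t(e|v)$ over $\mathcal D$. It is unknown, but it is slow. By Lemma 6, the registers are optimistic for every comparator, up to a boundary term. Their error on the learner's own bids is inversely proportional to the same average, which cancels when we integrate over $v$. The remaining sums are those of Lemma 3(3). The total is $K\cdot\tilde O(1/\kappa+\kappa TW)$, plus the costs of probing and rounding.

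**Theorem 2.** In (E1) with all-winner feedback, and hence with full information, a polynomial-time algorithm has regret $\tilde O(K\sqrt T)$.

**Theorem 3.** In (E2) with bandit feedback, a polynomial-time algorithm has regret $\tilde O(\mathcal R(K,T))$.

**Theorem 4.** In (E3) with bandit feedback, let $d=\max(1,\ln|\Pi|)\le T$. There is an algorithm with regret

$$\tilde O\big(d\,\mathcal R(K,T/d)\big)=\tilde O\big(KT^{3/5}d^{2/5}+\chi K^{1/3}T^{2/3}d^{1/3}\big).$$

**Remark 1.** The method also applies to pay-as-bid auctions with $N$ price levels and unknown $\mathcal D$. It gives regret $\tilde O(K\sqrt{NT})$ when only the allocation is observed (Appendix B.2). For a profit maximizer without a budget, this improves the $\tilde O(K^2NT^{2/3})$ bound of Golrezaei and Sahoo (2026).

**Regret lower bound.** The hard instances need only one valuation. When $\chi=0$, changing valuations therefore cost at most logarithmic factors.

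**Theorem 5.** Let $K\ge4$, and consider either pricing rule with bandit feedback and a public price. For every algorithm, there are a fixed valuation and i.i.d. opposing bids for which $R_T\ge cKT^{3/5}$, where $c>0$ is universal. In (E3), the factor $d^{2/5}$ of Theorem 4 is also necessary, up to logarithmic factors.

**Remark 2.** If both sequences are arbitrary, regret against all policies is linear. Take $K=2m$ and distinct valuations within $1/T$ of $(1,\dots,1)$. Let a fair coin choose $\theta=(0^m,1^m)$ or $\theta=(1/2,\dots,1/2)$ in each round, where exponents denote repetition. Some policy anticipates every coin and earns $m-O(K/T)$ per round. Any bid earns at most $m$ in both cases. It earns at most $m/2$ in the first case if $b_{m+1-\sigma}\ge1/2$, and at most $m/2$ in the second case otherwise.

## 4 Conclusion

A bidder in a uniform price auction can learn the best response to all of its valuations at the optimal rate for a single one, without knowing their distribution. The only case where our bounds leave a polynomial gap is the censored one. There they are tight in $T$, and tight in both parameters when $K\ge T^{1/10}$. For smaller $K$, a factor of at most $K^{1/3}$ remains. Our guarantees hold in expectation, and we have not optimized the logarithmic factors.

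## A Problem-specific simplifications

### A.1 Perturbing and rounding bids

**Lemma 7.** Fix $v$ and $\beta$, and let $b,b'\in B$.

- (a) $u(\min(b,v))\ge u(b)$.
- (b) If $b\le v$ and $b\le b'\le b+\varepsilon$, then $u(b')\ge u(b)-K\varepsilon$.
- (c) If $b_{k+r}\le b'_k\le b_k$ for all $k$, where $b_k=0$ for $k>K$, then $u(b')\ge u(b)-r$.

*Proof.* The price is an order statistic of all bids. It is therefore non-decreasing and 1-Lipschitz in $b$ for the sup norm.

Part (a) is the dominance lemma of Potfer et al. (2024). The price does not rise, and any unit that is lost had $v_k<\theta_k\le p^\star$.

In (b), no unit is lost and the price rises by at most $\varepsilon$. A newly won unit $k$ costs at most $b'_k\le v_k+\varepsilon$.

In (c), the price does not rise and no unit is gained. At most $r$ units are lost, since $b'_{x-r}\ge b_x\ge\theta_{x-r}$ when $x>r$. ∎

Rounding $v$ changes utilities by at most $K/N$. By (a) and (b), capping a comparator at the rounded $v$ and then rounding it up loses at most $K/N$ more.

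Under LAB, raising $b_1$ alone by $\varepsilon$, while keeping $b_1\le v_1$, loses at most $\varepsilon$. Indeed, nothing changes if $x\ge2$, one unit is affected if $x=1$, and the new utility is non-negative if $x=0$. The extra rounding for $\chi=1$ moves $v_1$ and $b_1$ by at most $1/n_1$. The total cost is thus $O(K/N+\chi/n_1)$ per round.

### A.2 Grouping units

This reduction is used only for Theorem 3. Suppose that $K>N$. Put $k_i=\lceil iK/N\rceil$, and bid one price $b_i'$ on each lot $(k_{i-1},k_i]$. By Lemma 7(c), restricting the comparator to such bids costs $O(K/N)$ per round.

Consider the $N$-unit auction with values $v'_i=v_{k_i}$. Its thresholds are $\theta'_i=\theta_{k_i}$ under FRB and $\theta'_i=\theta_{k_{i-1}+1}$ under LAB. Its allocation is the number of lots won entirely (FRB) or at least partly (LAB).

The two auctions have the same price. This is immediate if no lot is divided, and otherwise both prices equal the bid on the divided lot. The feedback of the smaller auction can therefore be simulated. Since $v$ is monotone, the utilities satisfy $u=(K/N)u'+O(K/N)$.

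Finally, $N\ge T^{2/5}$ gives $(K/N)\mathcal R(N,T)+KT/N=O(KT^{3/5})$. We may therefore assume $K\le N$ in Theorem 3.

## B Regret analysis

### B.1 Bandit feedback: proof of Theorem 1

Let $\mathcal F_{t-1}$ contain everything before round $t$, together with $(\beta^t,\xi^t)$. Then $v^t$ is independent of $\mathcal F_{t-1}$, and

$$\mathbb P(e\in\tilde b^t|\mathcal F_{t-1})=\bar w_t(e):=\int w_t(e|v)\,d\mathcal D(v).$$

Put $\gamma_A=1-1/n-2n\kappa\ge1/2$ and $\gamma_X=1/(2Qn)$. The registers of $e$ are overwritten with probabilities

$$h^A_t=\kappa+\gamma_A\bar w_t(e),\qquad h^X_t=\kappa+\gamma_X\bar w_t(e).$$

Both are slow by Lemma 5. Write $\delta^A=\kappa/h^A_t$ and $\delta^X=\kappa/h^X_t$.

**Means of the written values.** Fix a deterministic valuation $v$ and evaluate all registers at $v$. For an anchor, let

$$g=\mathbb E\big[A_e(v)-f_e(v)\,\big|\,\mathcal F_{t-1},\ e\in\tilde b^t\big],$$

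with $g=0$ if $\bar w_t(e)=0$. By (2), $0\le g\le\lambda_e$ and $f_e+g\le m_e$.

The selection probability in Lemma 4 is the same for all paths that generate $e$. The same $g$ therefore appears in both registers of an anchor, and

$$\bar y_t=\begin{cases}(1-\delta^X)f_e&\text{for an increment},\\ (1-\delta^A)(f_e+g)&\text{for the $A$-register of an anchor},\\ (1-\delta^X)g+2\delta^X\lambda_e&\text{for the $X$-register of an anchor}.\end{cases} \tag{5}$$

For $\delta\in(0,1]$ and $0\le g\le\lambda$, we have

$$(1-\delta)(1+\tfrac\delta2)\le1,\qquad \big((1-\delta)g+2\delta\lambda\big)(1-\tfrac\delta2)\ge g, \tag{6}$$

$$(1-\delta)(1-\tfrac\delta2)\ge1-2\delta,\qquad \big((1-\delta)g+2\delta\lambda\big)(1+\tfrac\delta2)\le g+3\delta\lambda. \tag{7}$$

**The comparator.** Apply Lemma 6 with weights equal to one. Use its upper bound for registers that are added in $\hat f$, and its lower bound for those that are subtracted. By (5) and (6), the terms $g$ cancel, and

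$$\mathbb E\sum_t\hat f^t_e(v)\le\mathbb E\sum_tf^t_e(v)+2m_e^+/\kappa .$$

By Lemma 3, every fixed path $b$ satisfies

$$\mathbb E\sum_tc_t(b)\le\mathbb E\sum_t\ell^t(v,b)+\tilde O(1/\kappa). \tag{8}$$

**The learner.** Apply the opposite bounds of Lemma 6 with weights $w_t(e|v)$. By (5) and (7),

$$\mathbb E\sum_tw_t(e|v)\big(f^t_e(v)-\hat f^t_e(v)\big)\le\mathbb E\sum_tw_t(e|v)\big(2\delta^Am_e\mathbf 1_{e\text{ anchor}}+3\delta^X\Lambda^t_e\big)+\frac{m_e\,\mathbb Ew_T(e|v)}\kappa .$$

The bracket on the right does not depend on $v$. Integrating over $v\sim\mathcal D$ thus replaces $w_t(e|v)$ by $\bar w_t(e)$ on the right. Moreover, $\bar w_t(e)\delta^A\le\kappa/\gamma_A$ and $\bar w_t(e)\delta^X\le\kappa/\gamma_X$. Summing over $e$ with Lemma 3 gives

$$\mathbb E\sum_t\ell^t(v^t,\tilde b^t)\le\int\mathbb E\sum_t\sum_ew_t(e|v)\hat f^t_e(v)\,d\mathcal D(v)+\tilde O(\kappa TW+1/\kappa). \tag{9}$$

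**Conclusion.** Let $\pi$ be a policy with admissible values. For each $v$, apply Lemma 5 and then (8) with $b=\pi(v)$. Substituting in (9) yields

$$\mathbb E\sum_t\big[\ell^t(v^t,\tilde b^t)-\ell^t(v^t,\pi(v^t))\big]=\tilde O(1/\kappa+\kappa TW)=\tilde O(\sqrt{TW}).$$

Neither path depends on $\xi^t$, so Lemma 2 converts losses to utilities. Probes cost at most $2KT/n^2$ and sweeps cost at most $4Kn\kappa T$. Adding the rounding error,

$$R_T\le\tilde O\big(K\sqrt{TW}\big)+O\big(KT/n^2+\chi T/n_1\big).$$

With the parameters (1), this is $\tilde O(\mathcal R(K,T))$. ∎

### B.2 All-winner feedback: proof of Theorem 2

Take $N=\lceil\sqrt T\rceil$ and $\kappa=1/(2N)$, with no extra rounding of $b_1$. The components are now the single steps $e=(o,i,y)$, with $m_e=1/N_o$ and $f_e=F_i^o(y)/N_o$. Each has one register, whose content is $\hat f_e$. It is charged to the split that creates the step, so (3) and Lemma 5 hold. The bidder always plays the sampled path.

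The feedback reveals $\theta_k$ for all $k>x$. It therefore reveals $F_k^1(y)$ for all $y\le y^1_k$, since this value is zero when $k\le x$. It also reveals $F^2_j(y)$ for all $y\ge y^2_j$:

- If $y=y_j^2$, use (O2).
- If $y+\sigma>x$, the threshold is known.
- Otherwise $p_j\ge b_y\ge b_x\ge\theta_{y+\sigma}$, and the value is zero.

In each round, with probability $\kappa$ we reset all registers to zero. Otherwise we overwrite those just listed.

For fixed $(o,i)$, the overwrite probability at level $y$ is $\kappa+(1-\kappa)S_t(y)$. Here $S_t(y)$ sums $\bar w_t(o,i,y')$ over $y'\ge y$ if $o=1$, and over $y'\le y$ if $o=2$. This probability is slow, and comparison with an integral gives

$$\sum_y\frac{\bar w_t(o,i,y)}{\kappa+(1-\kappa)S_t(y)}\le2\ln(1+1/\kappa).$$

Every register has $\bar y_t=(1-\delta_t)f_e$. The argument of Appendix B.1 therefore gives (8), and it gives (9) with $W$ replaced by 1. The regret is $K\cdot\tilde O(1/\kappa+\kappa T+T/N)=\tilde O(K\sqrt T)$. ∎

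For Remark 1, keep only the steps in direction 1. Give the step at price $p$ the value $[v_k-(v_k-p)^+\mathbf 1\{p\ge\theta_k\}]/K$, and overwrite it only when it is played. Then $\sum_e\bar w_t(e)\delta_tm_e\le2\kappa(N+1)$. The same argument gives $K\cdot\tilde O(1/\kappa+\kappa NT)$, and we take $\kappa=1/(2\sqrt{NT})$.

### B.3 Arbitrary valuations: proof of Theorem 3

Assume $K\le N$, by Appendix A.2. In each round the bidder chooses a path $\tilde b^t$. It probes this path with probability $1/n$ and plays it otherwise, so now $\gamma_A=1-1/n$.

**Estimates.** At the $r$-th round in which $e\in\tilde b^t$, define

$$Z_r(v)=\begin{cases}X_e(v)\mathbf 1\{e\text{ selected}\}/\gamma_X&\text{for an increment},\\ A_e(v)\mathbf 1\{\text{no probe}\}/\gamma_A-X_e(v)\mathbf 1\{e\text{ selected}\}/\gamma_X&\text{for an anchor}.\end{cases}$$

Given the past, its mean is $\mathbb Ef_e(v)$, whatever the path. It satisfies $|Z_r|\le U_e:=m_e/\gamma_X$.

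Replacing $A_e$ by $m_e$, and $F$ by $\bar F$ in $X_e$, gives an envelope $\bar Z_r\ge\sup_v|Z_r(v)|$. Its conditional second moment is at most

$$V_e=2m_e^2\,\mathbf 1_{e\text{ anchor}}+2m_e\,\mathbb E\Lambda_e/\gamma_X\le6U_e^2 .$$

Let $\alpha$ range over $\{2^{-j}/U_e:1\le j\le\lceil\log_2T\rceil+2\}$. Since $e^{z-z^2}\le1+z$ for $z\ge-1/2$, the products over $r$ of

$$\exp\big(\pm\alpha(Z_r-\mathbb Ef_e)-\alpha^2Z_r^2\big)$$

are supermartingales. Apply Ville's inequality, with a union bound over $e$, $\alpha$, the sign and the $T$ valuations. For a suitable $\iota=\tilde O(1)$, with probability at least $1-1/T$, all $e,r,t$ satisfy

$$\Big|\frac1r\sum_{r'\le r}Z_{r'}(v^t)-\mathbb Ef_e(v^t)\Big|\le\frac1r\min_\alpha\Big(\alpha\sum_{r'\le r}Z_{r'}(v^t)^2+\frac\iota\alpha\Big).$$

Call the right side the radius. An unvisited component has estimate 0 and radius $m_e$.

**Regret.** The bidder chooses the admissible path that minimizes the sum of estimates minus radii. This takes a dynamic program over boxes. On the event above, the path's expected loss exceeds the optimum for $v^t$ by at most twice the sum of its radii. The complementary event adds $O(K)$ to the regret.

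Let $T_e$ be the number of visits to $e$. For any fixed $\alpha$, the radii charged to $e$ sum to at most

$$m_e+(1+\ln T)\Big(\alpha\sum_{r\le T_e}\bar Z_r^2+\frac\iota\alpha\Big).$$

Taking expectations and then the best $\alpha$ gives $\tilde O(\sqrt{V_e\mathbb ET_e}+U_e)$. By Cauchy–Schwarz and Lemma 3,

$$\sum_e\sqrt{V_e\mathbb ET_e}\le\Big(\sum_e\frac{V_e}{m_e}\Big)^{1/2}\Big(\sum_em_e\mathbb ET_e\Big)^{1/2}=\tilde O(\sqrt{WT}).$$

Also $\sum_eU_e=\tilde O(n(N+K))=\tilde O(T^{3/5})$. Multiplying by $K$ and adding the costs of probing and rounding proves the theorem. ∎

### B.4 Policy classes: proof of Theorem 4

Tune $n,N,n_1,\kappa$ for the horizon $T/d$. Round each policy's recommendation to an admissible path. As in EXP4 (Auer et al., 2002), draw $\tilde b^t$ by exponential weights over $\Pi$. Then perform step 3 of Algorithm 1.

The probability $w_t(e)$ that $e\in\tilde b^t$ is now known, and so is each overwrite probability $h_t$. Replace each register by $Y_t\mathbf 1_{E_t}/h_t$, evaluated at $v^t$, and combine these into $\hat f_e^t$ as before. By (5),

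$$f_e-\delta^Am_e\mathbf 1_{e\text{ anchor}}-2\delta^X\Lambda_e\ \le\ \mathbb E_t\hat f^t_e\ \le\ f_e .$$

Thus no policy's loss is overestimated on average. By Lemma 3(3), the learner's loss is underestimated by at most $\tilde O(\kappa W)$ per round.

The estimated loss $\hat\ell=\sum_{e\in b}\hat f_e$ of a path satisfies $|\hat\ell|\le100L^3/\kappa$. By Cauchy–Schwarz, $\hat\ell^2\le50L^3\sum_{e\in b}\hat f_e^2/m_e^+$. Each register has

$$\mathbb E_t(Y_t\mathbf 1_{E_t}/h_t)^2\le2m_e^+\bar y_t/h_t.$$

Here $\bar y_t\le m_e$ for $A$-registers and $\bar y_t\le2\Lambda_e$ for $X$-registers. The second moment of $\hat\ell$, averaged over the sampled policy, is therefore

$$\tilde O\Big(\sum_{e\text{ anchor}}\frac{m_e}{\gamma_A}+\sum_e\frac{\Lambda_e}{\gamma_X}\Big)=\tilde O(W).$$

Take the learning rate $\eta'=\kappa/(100L^3)$, so that $|\eta'\hat\ell|\le1$. The standard bound for exponential weights is $\ln|\Pi|/\eta'$ plus $\eta'$ times the sum of these second moments. This gives $\tilde O(d/\kappa+\kappa TW)$. Multiplying by $K$ and adding the costs of probes, sweeps and rounding gives $\tilde O(d\,\mathcal R(K,T/d))$. ∎

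### B.5 Lower bound: proof of Theorem 5

**Instances.** Let $m=\lfloor(K-1)/3\rfloor\ge K/6$ and $v=(1^{3m},0^{K-3m})$. In each round, a fair coin chooses between

$$\theta=(0^m,Y^m,1^{K-2m})\qquad\text{and}\qquad\theta=(0^{2m},Z^{K-2m}).$$

The variable $Z$ has distribution function $H(p)=3p-\frac54p^2$ on $[0,2/5]$, where $H(2/5)=1$. The variable $Y$ has distribution function $G(p)=(1+p)/4+\varphi(p)$ on $[0,1)$, and an atom of mass $1/2$ at 1.

Instance 0 has $\varphi=0$. For an integer $M\ge40$, divide $[0,2/5]$ into equal disjoint intervals $D_1,\dots,D_M$. Instance $i$ has $\varphi=\varphi_i$, the symmetric tent of height $\varepsilon=M^{-2}$ on $D_i$. Its slopes are $\pm5/M$, so $|\varphi_i'|\le1/8$.

**Utilities.** Let $S(p)=|\{k\in[K]:\theta_k\le p\}|$. Then $\sum_{k\le x}(p^\star-\theta_k)=\int_0^{p^\star}S$. By Lemma 1,

$$u=\sum_k(v_k-\theta_k)\mathbf 1\{b_k\ge\theta_k\}-\int_0^1S(p)\,\mathbf 1\{q(p)+\sigma>S(p)\}\,dp .$$

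Thresholds equal to 0 contribute a constant, and thresholds equal to 1 contribute at most zero. Hence $2\mathbb Eu\le C_0+\int_0^1\psi(q(p),p)\,dp$, where $C_0=13m/4$ and

$$\begin{aligned}\psi(q,p)={}&(\min(q,2m)-m)^+(1-p)G'+\sum_{2m<k\le q}(v_k-p)H'-m(1-G)\mathbf 1\{q+\sigma>m\}\\&-2m(G+1-H)\mathbf 1\{q+\sigma>2m\}-KH\,\mathbf 1\{q+\sigma>K\}.\end{aligned}$$

Equality holds if $b_k=0$ for $k>3m$. On $[0,2/5]$ we have $(1-p)H'+2H=3+p/2$. This gives three cases.

- If $q+\sigma\le m$, then $\psi=0$.
- If $m<q+\sigma\le2m$, then $\psi\le m[-\frac12+(1-p)\varphi'+\varphi]\le-m/4$.
- If $q+\sigma>2m$, then $\psi\le\psi(3m,p)=m\big[((1-p)\varphi)'-(1+p/2)\mathbf 1\{p>2/5\}\big]$.

Put $a=b_{2m+1-\sigma}$ and $a'=b_{m+1-\sigma}\ge a$. Integrating over $p$,

$$2\mathbb Eu-C_0\le m(1-a)\varphi(a)-m(a'-a)/4 .$$

Equality holds for $b=(a^{3m},0^{K-3m})$ with $a\le2/5$. Let $\mathbb E_i$ and $R^{(i)}$ denote expectation and regret in instance $i$. Then

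$$R^{(0)}\ge\frac m8\,\mathbb E_0\sum_t(a'_t-a_t),\qquad R^{(i)}\ge\frac{3m\varepsilon}{10}\,\mathbb E_i\sum_t\mathbf 1\{a_t\notin D_i\}. \tag{10}$$

**Information.** Reveal the coin and $Z$ to the bidder. In the first scenario, $(x,p^\star)$ is constant on $\{Y\le a\}$ and constant on $\{Y>a'\}$. It therefore suffices to reveal which of these events occurs, and to reveal $Y$ exactly if neither does.

In instance $i$, the density of $Y$ is at least $1/8$, and its atoms at 0 and 1 have masses $1/4$ and $1/2$. Bound the Kullback–Leibler divergence by the chi-square divergence. One round then contributes at most

$$4\varphi_i(a)^2+2\varphi_i(a')^2+8\int_a^{a'}(\varphi_i')^2\ \le\ 8\varphi_i(a)^2+12\int_a^{a'}(\varphi_i')^2 .$$

Suppose that $R^{(0)}\le m\varepsilon T$. By (10), $\mathbb E_0\sum_t(a_t'-a_t)\le8\varepsilon T$. The tents have disjoint supports, so the chain rule gives

$$\frac1M\sum_i\mathrm{KL}(\mathbb P_0\|\mathbb P_i)\le\frac1M\Big(8\varepsilon^2T+12\cdot\frac{25}{M^2}\cdot8\varepsilon T\Big)=\frac{2408\,T}{M^5}.$$

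Choose $M=\lceil40T^{1/5}\rceil$. By Pinsker's inequality,

$$\frac1{MT}\sum_i\mathbb E_i\sum_t\mathbf 1\{a_t\in D_i\}\le\frac1M+\sqrt{\frac{1204\,T}{M^5}}\le\frac12.$$

By (10), in all cases

$$R^{(0)}+\frac1M\sum_iR^{(i)}\ge\frac{3m\varepsilon T}{20}=\Omega(KT^{3/5}).$$

**Policy classes.** The last bound holds on average for a fixed prior over the $M+1$ instances. Divide the horizon into $r$ equal blocks. Draw an independent instance in each, with $M$ tuned to the block length. The expected regret is $\Omega(rK(T/r)^{3/5})$ against the $(M+1)^r$ policies that play the optimal bid of one instance in each block. Taking $r$ of order $d/\log T$ proves the second claim. ∎

## C Proof of technical lemmas

### C.1 Proof of Lemma 4

**Selecting components.** Fix a direction. Give each component the window of the box that generates it. A component whose window is a single point is an anchor with $A_e=f_e$. It has $X_e=0$ and needs no observation.

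We claim that each level $y$ lies in at most $Q$ of the other windows. Fix a depth, and consider a box whose window contains $y$.

- If its parent is thin, the parent's range has positive length and contains $y$. Ranges at one depth have disjoint interiors, so there are at most two such parents.
- Otherwise, the parent's range has length at least $s$ and meets $[y,y+s-1]$. Again there are at most two such parents.

There are thus at most eight such boxes per depth, each with at most $6L^2$ components. This proves the claim.

Greedy coloring of intervals now partitions the components into $Q$ classes, such that the non-trivial closed windows in each class are pairwise disjoint. Single-point windows get any color. Draw a direction and a color uniformly, and select that class. For each selected component, draw $i\in J$ uniformly.

We show below how to reveal $F_i$ on $[a,y_i]$ for all selected components at once, where $[a,a']$ is the component's window. We then set

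$$X_e=\begin{cases}m_e[F_i(c_2)-F_i(c_1)]&\text{for an increment},\\ m_e[F_i(y_i)-F_i(\tau)]&\text{for an anchor}.\end{cases}$$

These have the stated range and means.

**Direction 1.** For each selected non-trivial window, replace $y_k$ by $\min(y_k,(a-\frac12)^+)$ for all $k\le i-\sigma$. The new bid is still monotone.

A coordinate that moves was in that window, so only one window moves it. No bid rises by more than $2/n$, and Lemma 7(b) bounds the cost by $2K/n$.

Coordinates with $k>i-\sigma$ remain at least $y_i$, because they can be moved only by a window lying beyond $a'$. Hence, for every integer $y\in[\max(a,1),y_i]$, the new demand at price $1-y/N$ is exactly $i-\sigma$. By (O2), $F_i(y)$ is revealed, and $F_i(0)=0$ is known. The only exception in (O2) is $\chi=1$ and $i=1$, where the function was replaced by zero.

**Direction 2.** For each selected non-trivial window, lower the bids on units $a+1,\dots,y_i$ to $p_i$. The windows are disjoint, so the new bid is monotone and its first $a$ coordinates exceed $p_i$. Lemma 7(c), with $r=2(s-1)\le2K/n$, bounds the cost.

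By (O1), we learn $\mathbf 1\{p_i<\theta_k\}$ for $a<k\le y_i$. By (O2) at $p_i$, we learn it for $k=a+\sigma$. By (O2) just below $p_i$, we learn $\mathbf 1\{p_i\le\theta_{y_i+\sigma}\}$. This almost surely equals the strict indicator, since $\xi$ is continuous and independent of $\beta$. The exception in (O2) concerns only level 0, where $F_i(0)=0$. ∎

### C.2 Proof of Lemma 5

Discard boxes and splits of infinite value. They are the same in every round. Let $\Delta(R)$ and $\Delta(R,z)$ be the changes of $\Phi$ and $\Psi$ from round $t$ to round $t+1$. Then

$$\Delta(R,z)=c_t(R,z)+\Delta(R')+\Delta(R''),\qquad \Delta(R)=-\frac{P(R)}\eta\ln\sum_z\mu_t(z|R)\,e^{-\eta\Delta(R,z)/P(R)} .$$

Sizes are additive. By (3) and induction on the height of the tree, both changes are at most $\Gamma LP(R)$ in absolute value. Each $\mu_t(z|R)$ therefore changes by a factor of at most $e^{2\eta\Gamma L}$.

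No path generates a component twice. The event that $e$ is generated is thus a disjoint union of events, each prescribing at most $L$ splits along one branch from the root. Its probability changes by a factor of at most $e^{2\eta\Gamma L^2}=e^{\kappa/12}$. This proves slowness.

Hoeffding's lemma gives

$$\Delta(R)\ge\sum_z\mu_t(z|R)\Delta(R,z)-\tfrac12\eta\Gamma^2L^2P(R).$$

The sizes at each depth sum to at most 2. Unrolling from the root therefore gives

$$\Delta(\text{root})\ge\mathbb E_{\tilde b\sim\mu_t}c_t(\tilde b)-\eta\Gamma^2L^3 .$$

Since $\Phi_t(R)\le\min_z\Psi_t(R,z)$, we have $\Phi_{T+1}(\text{root})\le\sum_tc_t(b)$ for every admissible $b$. Each box has at most $K+1\le e^L$ splits, so $\Phi_1(\text{root})\ge-2L^2/\eta$. Summing over $t$ completes the proof. ∎
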